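\documentclass[a4paper,12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\res}[1]{\!\downarrow_{#1}}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{When invariants and coinvariants detect permutation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

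\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite $p$-group with normal subgroup $N$. MacQuarrie and Stefano showed, for $C_p\times C_p$ ($p$ odd) and $C_2\times C_2\times C_2$, that a $\Z_pG$-lattice can fail to be a permutation module even though its $N$-invariants, its $N$-coinvariants and its restriction to $N$ are permutation modules. We determine exactly when this happens, for every $G$ and $N$, over every complete discrete valuation ring or field of residue characteristic $p$. In particular, the second condition in the characterization of MacQuarrie and Zalesskii is redundant if, and only if, every subgroup of $G$ meeting $N$ trivially has order at most $2$. We also find the least rank of a lattice for which that condition is needed.
\end{abstract}

\section{Introduction}

Let $G$ be a finite $p$-group and let $R$ be a complete discrete valuation ring or a field, with maximal ideal $\m$ and residue field $k$ of characteristic $p$. We call $R$ \emph{unramified} if $p\notin\m^2$, that is, if $R$ has characteristic $0$ and $\m=pR$. The main example is $\Z_p$. By an $RG$-\emph{lattice} we mean a module that is finitely generated and free over $R$, and by a \emph{permutation module} we mean a lattice with a basis permuted by $G$. For a normal subgroup $N$ of $G$, we write $U^N$ for the $N$-invariants of a module $U$, $U_N$ for its $N$-coinvariants, and $U\res{N}$ for its restriction to $N$.

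\medskip

Building on a theorem of Weiss \cite{Weiss}, MacQuarrie and Zalesskii obtained the following criterion.

\begin{theorem}[{\cite[Theorem 2]{MZ}}]\label{thm MZ}
Suppose that $|N|=p$. A $\Z_pG$-lattice $U$ is a permutation module if, and only if,
\begin{enumerate}
\item both $U^N$ and $U_N$ are permutation $\Z_p[G/N]$-modules, and
\item the $\F_p[G/N]$-module $(U/U^N)_N$ is a permutation module.
\end{enumerate}
\end{theorem}

MacQuarrie and Stefano \cite{MS} used a correspondence of Butler to show that Condition 1 does not imply Condition 2. Their counterexamples have rank $p^2+p-1$ for $C_p\times C_p$ with $p$ odd, and rank $11$ for $C_2\times C_2\times C_2$. They also noted that there is no counterexample for $C_2\times C_2$, and by work of Torrecillas and Weigel \cite{TW} there is none for a cyclic group. More recently, Estanislau \cite{Est2} extended Theorem \ref{thm MZ} to all normal subgroups and to all $R$ of mixed characteristic. His criterion asks that $U\res{N}$ be a permutation module, and again includes a condition on $(U/U^N)_N$, whose necessity rests on the examples of \cite{MS}.

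We will decide in all cases whether a condition on $(U/U^N)_N$ is needed. Call an $RG$-lattice $U$ \emph{$N$-admissible} if $U\res{N}$, $U^N$ and $U_N$ are permutation modules. Say that $N$ \emph{detects permutation $RG$-modules} if every $N$-admissible $RG$-lattice is a permutation module. This holds trivially for $N=1$ and $N=G$.

\begin{theorem}\label{thm main}
Let $N$ be a normal subgroup of $G$ with $1\neq N\neq G$. Then $N$ detects permutation $RG$-modules if, and only if, one of the following holds:
\begin{enumerate}
\item $p$ is odd and $G$ is cyclic;
\item $p=2$, $R$ is unramified and $G$ is cyclic;
\item $p=2$, $R$ is unramified, $|N|=2$, and every subgroup of $G$ of order $4$ contains $N$.
\end{enumerate}
\end{theorem}

Case 3 includes the dihedral, semidihedral and generalized quaternion groups, with $N$ the centre. It also includes $C_{2^n}\times C_2$ $(n\geqslant 2)$ and $Q_{2^n}\times C_2$, with $N$ in the first factor. For the question as it is posed in \cite{MS}, with no hypothesis on $U\res{N}$, the answer is uniform in $p$:

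\begin{corollary}\label{cor main}
For a normal subgroup $N\neq 1$ of $G$, the following are equivalent:
\begin{enumerate}
\item every $\Z_pG$-lattice $U$ for which $U^N$ and $U_N$ are permutation modules is itself a permutation module;
\item $|N|=p$, and every subgroup of $G$ meeting $N$ trivially has order at most $2$.
\end{enumerate}
\end{corollary}

We prove two further results. For any $G$, Condition 2 of Theorem \ref{thm MZ} need only be checked on the centralizers of the elements of order $p$ outside $N$ (Theorem \ref{thm centralizers}). The least rank of a lattice satisfying Condition 1 but not Condition 2 is $3p-1$ for $p$ odd and $9$ for $p=2$ (Theorem \ref{thm rank}).

The main work is in Case 3 of Theorem \ref{thm main}. When $|N|=p$, the natural maps $U^N\rightleftarrows U_N$ compose to multiplication by $p$, so they form a matrix factorization, in the spirit of Eisenbud \cite{Eis}, whose terms are permutation modules. We study these factorizations by means of Brauer quotients \cite{Broue}. Running the construction backwards gives most of our examples.

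Two other works are closely related. Endo and Miyata \cite{EM} determined the groups for which every $\Z G$-lattice with $H^1=\widehat H^{-1}=0$ on all subgroups is a summand of a permutation module. Among $p$-groups these are the cyclic and dihedral groups, including $C_2\times C_2$. Example \ref{ex Q8} is a lattice of the kind they consider. The preprint \cite{Est1} states that the theorem of Torrecillas and Weigel on cyclic groups holds for every $R$ of mixed characteristic. We confirm this for odd $p$, but it is false when $p=2$ is ramified (Remark \ref{rem Est}). Our proofs do not use \cite{EM}, \cite{Est1} or \cite{Est2}.

\section{Preliminaries}

All modules are finitely generated and all groups are finite $p$-groups. The Krull--Schmidt theorem holds and the modules $R[G/H]$ are indecomposable, so direct summands of permutation modules are permutation modules. If $R$ has characteristic $0$, then $H^1(H,P)=0$ for every permutation module $P$ and every subgroup $H$. We write $\widehat H=\sum_{h\in H}h$, and $I_H$ for the augmentation ideal of $RH$.

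Both $R[G/H]^N$ and $R[G/H]_N$ are isomorphic to $R[G/HN]$, and for $U=R[G/H]$ we have
\begin{equation}\label{eq X of perm}
(U/U^N)_N\iso\begin{cases}0 & \text{if } N\leqslant H,\\ (R/|N|R)[G/HN] & \text{if } N\cap H=1.\end{cases}
\end{equation}
We rely on the following two theorems.

\begin{theorem}[Weiss \cite{Weiss}; in this generality {\cite[Theorem 1.2]{MSZ}}]\label{thm Weiss}
Suppose that $R$ has characteristic $0$. If $U$ is an $RG$-lattice such that $U\res{N}$ is free and $U^N$ is a permutation module, then $U$ is a permutation module.
\end{theorem}

\begin{theorem}[{\cite[Theorem A and Corollary B]{TW}}]\label{thm TW}
Suppose that $R$ is unramified and $G$ is cyclic. For an $RG$-lattice $U$, the following are equivalent:
\begin{enumerate}
\item $U$ is a permutation module;
\item $H^1(H,U)=0$ for all $H\leqslant G$;
\item $U_H$ is torsion-free for all $H\leqslant G$;
\item $U\res{N}$ and $U^N$ are permutation modules for some $N\leqslant G$.
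\end{enumerate}
\end{theorem}

In particular, if $R$ is unramified and $|N|=p$, then $U$ is $N$-admissible as soon as $U^N$ and $U_N$ are permutation modules.

\begin{lemma}\label{lemma sections}
Let $K\trianglelefteq H\leqslant G$. If $N$ detects permutation $RG$-modules, then $(H\cap N)K/K$ detects permutation $R[H/K]$-modules.
\end{lemma}

\begin{proof}
Let $U$ be an $R[H/K]$-lattice that is admissible for $(H\cap N)K/K$. As an $RH$-lattice it is $(H\cap N)$-admissible. Put $V=\Ind_H^GU$. By Mackey's formula $V\res{N}$ is a permutation module, and
$$V^N\iso \Ind_{HN/N}^{G/N}(U^{H\cap N}),\qquad V_N\iso \Ind_{HN/N}^{G/N}(U_{H\cap N}).$$
So $V$ is $N$-admissible, hence a permutation module. The same follows for the summand $U$ of $V\res{H}$.
\end{proof}

\begin{lemma}\label{lemma pullback}
Suppose that $R$ has characteristic $0$ and $N\neq1$. Let $M$ be an $RG$-lattice with $M\res{N}\iso(RN/R\widehat N)^b$, and let
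$$0\to A\to B\to M_N\to 0$$
be exact, with $A$ and $B$ permutation $R[G/N]$-modules. Then the pullback $U=B\times_{M_N}M$ satisfies
$$U\res{N}\iso (RN)^b\oplus R^{\,\rank B-b},\qquad U^N\iso A,\qquad U_N\iso B,\qquad U/U^N\iso M.$$
Thus $U$ is $N$-admissible. If $M_N$ is not a permutation $(R/|N|R)[G/N]$-module, then $U$ is not a permutation module.
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_b$ be a basis of $M$ over $RN/R\widehat N$. Its image is a basis of $M_N$ over $R/|N|R$, which we lift to elements $x_1,\dots,x_b$ of $B$. These are independent modulo $\m$, so they extend to an $R$-basis of $B$ by further elements $y_j$. Subtracting combinations of the $x_i$, we may take each $y_j$ in $A$. Since $RN$ is the pullback of $R\to R/|N|R\leftarrow RN/R\widehat N$, we get
$$U=\bigoplus_i RN\cdot(x_i,m_i)\ \oplus\ \bigoplus_j R\cdot(y_j,0),$$
with the first sum free over $RN$. This describes $U\res{N}$ and shows that the projection $U\to B$ induces $U_N\iso B$. As $M^N=0$, we have $U^N=A\times 0$ and $U/U^N\iso M$. If $U$ is a permutation module, then the form of $U\res{N}$ shows that each of its summands is covered by \eqref{eq X of perm}. The last assertion follows.
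\end{proof}

\begin{lemma}\label{lemma presentation}
Suppose that $Q$ is cyclic and $R$ is unramified, or that $|Q|=2$ and $R$ has characteristic $0$. Every $RQ$-module $T$ admits a map $B\to T$ from a permutation module such that $B^L\to T^L$ is onto for all $L\leqslant Q$. The kernel $A$ of any such map is a permutation module.
\end{lemma}

\begin{proof}
For existence, take one copy of $R[Q/L]$ for each member of a generating set of each $T^L$. The long exact sequence gives $H^1(L,A)=0$ for all $L$, so in the first case Theorem \ref{thm TW} applies.

If $Q=\langle c\rangle$ has order $2$, then $(1-c)A=\Ker(1+c)$ is pure in $A$. Choose elements $b_i$ such that the $(1-c)b_i$ form a basis of it, so that $A=\bigoplus Rb_i\oplus A^Q$. The elements $(1+c)b_i\equiv(1-c)b_i$ are independent modulo $\m A$, so they extend to a basis of $A^Q$ by elements $f_j$. The $b_i$, $cb_i$ and $f_j$ form a permutation basis of $A$.
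\end{proof}

\section{Factorizations of $p$}

In this section $R$ is unramified.

\begin{defn}
A \emph{factorization} for a group $Q$ is a tuple $(A,B,\varphi,\psi)$, where $A$ and $B$ are permutation $RQ$-modules and $\varphi:A\to B$, $\psi:B\to A$ are homomorphisms with $\psi\varphi=p$ and $\varphi\psi=p$. Its \emph{cokernel} is the $kQ$-module $X=B/\varphi(A)$.

The factorization is \emph{split} if it is isomorphic to one of the form $(C,C,p,1)\oplus(C',C',1,p)$. It is \emph{reduced} if no component of $\varphi$ or $\psi$ between indecomposable direct summands is an isomorphism.
\end{defn}

\begin{lemma}\label{lemma split}
\begin{enumerate}
\item Every factorization is the direct sum of a split one and a reduced one.
\item A factorization is split if, and only if, its cokernel is a permutation $kQ$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Suppose that $q\varphi i$ is an isomorphism, where $i:C\to A$ is the inclusion of a non-zero summand and $q$ is the projection onto a summand of $B$. Then $\varphi$ is diagonal with respect to $A=i(C)\oplus\Ker(q\varphi)$ and $B=\varphi i(C)\oplus\Ker q$, and hence so is $\psi=p\varphi^{-1}$. Thus a split summand can be removed. The same applies to $\psi$, and we conclude by induction on the rank.

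\item A split factorization has cokernel $C/pC$. Conversely, suppose that $X=C/pC$ with $C$ a permutation $RQ$-module. For all $L\leqslant Q$, the maps $B^L\to X^L$ and $C^L\to X^L$ are onto, because $H^1(L,A)=H^1(L,pC)=0$. As $\Hom_{RQ}(R[Q/L],-)=(-)^L$, there are maps $\alpha:C\to B$ and $\beta:B\to C$ compatible with the projections to $X$. Now $\beta\alpha\equiv1$ modulo $p$, so $\beta\alpha$ is invertible. Hence $B=\alpha(C)\oplus\Ker\beta$ and $\varphi(A)=\beta^{-1}(pC)=p\alpha(C)\oplus\Ker\beta$, as required.\qedhere
\end{enumerate}
\end{proof}

We recall the Brauer quotient \cite{Broue}. For an $RQ$-module $T$ and $L\leqslant Q$, it is the $k[N_Q(L)/L]$-module
$$T(L)=T^L\Big/\Big(pT^L+\sum_{L'<L}\mathrm{Tr}_{L'}^L\,T^{L'}\Big).$$
This is an additive functor of $T$, and for a $Q$-set $\Omega$ it takes both $R[\Omega]$ and $k[\Omega]$ to $k[\Omega^L]$.

Call $K\leqslant Q$ \emph{dominant} for a factorization if $R[Q/K]$ is a summand of $A\oplus B$ and $K$ has the largest possible order among such subgroups. In that case $A(K)$ and $B(K)$ are free $k[N_Q(K)/K]$-modules, not both zero.

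\begin{lemma}\label{lemma dominant}
Let $(A,B,\varphi,\psi)$ be a non-zero reduced factorization with cokernel $X$, and let $K$ be dominant.
\begin{enumerate}
\item $K\neq1$.
\item If $K\leqslant L\leqslant N_Q(K)$ and $X\res{L}$ is a permutation module, then $X(K)$ is free over $k[L/K]$.
\item Let $L$ be either dominant or normal in $Q$. If $X\res{L}$ is a permutation module and $X(L)$ is free (possibly zero) over $k[N_Q(L)/L]$, then $A(L)=B(L)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Otherwise $A$ and $B$ are free. As the factorization is reduced, the maps induced by $\varphi$ and $\psi$ on $Q$-coinvariants are given by matrices with entries in $\m$. Their product is $p$ times the identity, contradicting $p\notin\m^2$.

\item By Lemma \ref{lemma split} the factorization splits over $L$. So $X(K)$ is a $k[L/K]$-summand of $B(K)$, which is free.

\item Put $W=N_Q(L)/L$. The factorization splits over $L$, so the periodic complex of $kW$-modules
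$$\cdots\longrightarrow A(L)\xrightarrow{\ \varphi(L)\ }B(L)\xrightarrow{\ \psi(L)\ }A(L)\longrightarrow\cdots$$
is exact, and the natural map identifies the cokernel of $\varphi(L)$ with $X(L)$. Since $X(L)$ is both projective and injective, the complex is contractible. Hence the identity of $A(L)\oplus B(L)$ is a sum of maps factoring through $\varphi(L)$ or $\psi(L)$. It is therefore enough to show that these two maps lie in the radical of the category of $kW$-modules.

Decompose $A$ and $B$ into transitive permutation modules. If $L$ is dominant, the only summands with non-zero Brauer quotient are the copies of $R[Q/L]$, with quotient $kW$. If $L$ is normal, they are the $R[Q/S]$ with $L\leqslant S$, with quotient $k[Q/S]$. In both cases these summands remain indecomposable, and non-isomorphic ones remain non-isomorphic. Moreover, a non-invertible endomorphism of an indecomposable lattice is nilpotent modulo $p$, so it is nilpotent on the Brauer quotient. Thus no component of $\varphi(L)$ or $\psi(L)$ is an isomorphism.\qedhere
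\end{enumerate}
\end{proof}

Now let $|N|=p$, so that $N$ is central in $G$. Put $Q=G/N$ and let $U$ be an $N$-admissible lattice. The natural map $\varphi:U^N\to U_N$ and the map $\psi:U_N\to U^N$ induced by $\widehat N$ form a factorization for $Q$, the \emph{factorization of $U$}. Its cokernel is
$$X=M_N,\qquad\text{where } M=U/U^N.$$
These constructions commute with restriction to subgroups containing $N$. The next lemma is Theorem \ref{thm MZ} when $R=\Z_p$ and is contained in \cite{Est2} in general. We include the short proof.

\begin{lemma}\label{lemma MZ}
The lattice $U$ is a permutation module if, and only if, $X$ is a permutation $kQ$-module.
\end{lemma}

\begin{proof}
One direction is \eqref{eq X of perm}. For the other, Lemma \ref{lemma split} gives $U_N=C\oplus C'$, where $C'$ maps to zero in $X$ and $C/pC\iso X$. Since $U^N\cap I_NU=0$, we have
$$U\iso U_N\times_XM=C'\oplus(C\times_XM).$$
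By Lemma \ref{lemma pullback}, the second summand is $RN$-free and its $N$-invariants are isomorphic to $C$. It is a permutation module by Theorem \ref{thm Weiss}.
\end{proof}

\begin{lemma}\label{lemma complements}
Let $N\leqslant H\trianglelefteq G$, put $L=H/N$, and suppose that $U\res{H}$ is a permutation module. Then $X(L)$ is a direct sum of $k[G/H]$-modules induced from subgroups $N_G(J)/H$, where $J$ is a complement of $N$ in $H$. In particular it is zero if there is no complement.
\end{lemma}

\begin{proof}
For a complement $J$, let $D_J$ be the image of $M^J\to X^L\to X(L)$. We claim that $X(L)=\bigoplus_JD_J$. The claim involves only $U\res{H}$ and is additive, so we may check it for $R[H/S]$. By \eqref{eq X of perm}, $X(L)=0$ unless $S$ is a complement of $N$. If $S$ is a complement, then $M=RN/R\widehat N$ with $S$ acting trivially, and $X(L)=D_S=k$. Any other complement $J$ contains an element $ns$ with $1\neq n\in N$ and $s\in S$, so $M^J=0$. This proves the claim.

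An element $g\in G$ maps $D_J$ onto $D_{gJg^{-1}}$, and the lemma follows.
\end{proof}

\section{Characterizations of permutation modules}

\begin{theorem}\label{thm centralizers}
Let $R$ be unramified and $|N|=p$. An $RG$-lattice $U$ is a permutation module if, and only if,
\begin{enumerate}
\item $U^N$ and $U_N$ are permutation modules, and
\item $U\res{C_G(t)}$ is a permutation module for every $t\in G\setminus N$ of order $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are clearly necessary, and we prove that they are sufficient by induction on $|G|$. We may assume that no element of order $p$ outside $N$ is central. Thus every non-trivial normal subgroup of $G$ contains $N$. If $|G|\leqslant p^2$ then $G$ is cyclic and Theorem \ref{thm TW} applies, so assume that $Q=G/N$ has order at least $p^2$. By induction, $U\res{H}$ is a permutation module whenever $N\leqslant H<G$. Hence $X\res{L}$ is a permutation module for every $L<Q$.

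Write the factorization of $U$ as the sum of a split one and a reduced one $(A,B,\varphi,\psi)$. The cokernel $X'$ of the latter is a summand of $X$. By Lemma \ref{lemma MZ} it suffices to show that $A=B=0$. Suppose not, and let $K$ be dominant. Then $K\neq1$ by Part 1 of Lemma \ref{lemma dominant}. Also $K$ is normal in $Q$, for otherwise Part 2 shows that $X'(K)$ is free over $k[N_Q(K)/K]$, contradicting Part 3.

If $K\neq Q$ put $L=K$, and if $K=Q$ let $L$ be any maximal subgroup of $Q$. In both cases $L$ is normal, $1<L<Q$, and $A(L)\oplus B(L)\neq0$. The restriction of $X'(L)$ to any proper subgroup of $W=Q/L$ is free: this is Part 2 of Lemma \ref{lemma dominant} in the first case, and in the second case $|W|=p$.

Write $L=H/N$. A complement of $N$ in $H$ is non-trivial and does not contain $N$, so it is not normal in $G$. By Lemma \ref{lemma complements}, every indecomposable summand $Z$ of $X'(L)$ is projective relative to some proper subgroup $W'$ of $W$. So $Z$ is a summand of $\Ind_{W'}^W(Z\res{W'})$, which is free. Thus $X'(L)$ is free, contradicting Part 3 of Lemma \ref{lemma dominant}.
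\end{proof}

\begin{theorem}\label{thm order four}
Let $p=2$ and let $R$ be unramified. If $|N|=2$ and every subgroup of $G$ of order $4$ contains $N$, then $N$ detects permutation $RG$-modules.
\end{theorem}

\begin{proof}
Let $U$ be $N$-admissible and put $Q=G/N$. If $|Q|\leqslant2$, then every $kQ$-module is a permutation module and Lemma \ref{lemma MZ} applies. So let $|Q|\geqslant4$. By induction on $|G|$, we may assume that $U\res{H}$ is a permutation module whenever $N\leqslant H<G$. By Theorem \ref{thm centralizers}, we may then assume that $G$ has a central involution $t\notin N$.

Put $V=N\times\langle t\rangle$ and $K=V/N$. Every involution $s$ of $G$ lies in $V$, since otherwise $\langle s,t\rangle$ would be a subgroup of order $4$ not containing $N$. Hence every subgroup of $G$ meeting $N$ trivially is contained in $V$. By \eqref{eq X of perm}, for each $L<Q$ the module $X\res{L}$ is a sum of copies of $kL$ and, if $K\leqslant L$, of $k[L/K]$. In particular
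\begin{equation}\label{eq vanishing}
X(L)=0\quad\text{for all } L<Q \text{ with } L\neq1,K.
\end{equation}

As before, let $(A,B,\varphi,\psi)$ be the reduced summand of the factorization of $U$, let $X'$ be its cokernel, and suppose for a contradiction that it is non-zero. Since $|G|\geqslant8$ and $G$ has only three involutions, there is an element $g$ of order $4$. Then $\langle g\rangle/N$ is a subgroup of order $2$ different from $K$. Let $L_0$ be a maximal subgroup of $Q$ containing it. By \eqref{eq vanishing} and Part 3 of Lemma \ref{lemma dominant} we have $A(L_0)=B(L_0)=0$, so $Q$ is not dominant. By \eqref{eq vanishing} and Parts 1 and 3 of the same lemma, $K$ is the only dominant subgroup. Consequently $A$ and $B$ are sums of copies of $RQ$ and $R[Q/K]$.

We reach a contradiction with Part 3 by showing that $X'(K)$ is free over $kW$, where $W=Q/K$. By Part 2 it is free on every proper subgroup of $W$. Chouinard's theorem \cite{Chou} says that projectivity is detected on elementary abelian subgroups, so we are done unless $W$ is elementary abelian.

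In that case $G$ has exponent $4$. Every element of order $4$ has its square in $N$, so $Q$ is elementary abelian. Write $Q=K\times L$, so that $L\iso W$. The module $X'$ is free over $kL$, because $L$ is proper and does not contain $K$. Since $H^1(K,A)=0$, the sequence
$$0\to A^K\to B^K\to (X')^K\to0$$
is exact, and its first two terms are free over $RL$. So $H^1(L,(X')^K)=0$, which implies that the $kL$-module $(X')^K$ is injective, that is, free. As $|K|=2$, we have
$$\widehat KX'\iso X'/(X')^K\qquad\text{and}\qquad X'(K)=(X')^K/\widehat KX'.$$
A quotient of a free $kL$-module by a free submodule is free. Hence $\widehat KX'$ is free over $kL$, and then so is $X'(K)$.
\end{proof}

For cyclic groups of odd order, no hypothesis on $R$ is needed.

\begin{prop}\label{prop cyclic odd}
Let $p$ be odd and $G$ cyclic. If $U$ is an $RG$-lattice such that $U\res{N}$ and $U^N$ are permutation modules, then $U$ is a permutation module.
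\end{prop}

\begin{proof}
We use induction on $|N|$, the case $N=1$ being trivial. Let $Z\leqslant N$ have order $p$ and put $q=|G|/p$. Consider a Jordan block of $U/\m U$, of size $aq+s$ with $0\leqslant s<q$. Its restriction to $Z$ consists of $s$ blocks of size $a+1$ and $q-s$ blocks of size $a$. As $U\res{Z}$ is a permutation module, the only non-zero sizes that can occur are $1$ and $p$, and these are not consecutive. So either $aq+s\leqslant q$, in which case $Z$ acts trivially on the block, or the block is free.

Lifting a basis of the sum of the free blocks gives a free submodule $F$ of $U$ that is pure over $R$, and hence a direct summand over $RG$. Write $U=F\oplus U'$. Then $Z$ acts trivially on $U'/\m U'$. Since $U'\res{Z}$ is a permutation module, $Z$ acts trivially on $U'$. The induction hypothesis now applies to the $R[G/Z]$-lattice $U'$ and the subgroup $N/Z$.
\end{proof}

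\section{Examples for groups of order $p^2$}

In this section $|G|=p^2$ and $N=\langle n\rangle$ has order $p$. Each example is an $N$-admissible lattice that is not a permutation module.

\begin{example}\label{ex odd}
Let $p$ be odd and $G=N\times\langle c\rangle$. Suppose first that $R=\Z_p$, and let $\zeta$ be a primitive $p$th root of unity. Let $M$ be the free $\Z_p[\zeta]$-module on $e_1,e_2$, with $n$ acting as $\zeta$ and
$$c\cdot e_1=e_1,\qquad c\cdot e_2=e_1+\zeta e_2.$$
Then $c^p$ acts trivially. The module $M_N=M/(1-\zeta)M$ is a Jordan block of size $2$, so it is not a permutation module. Let $B=\Z_p\langle c\rangle\oplus\Z_p$, and map its two generators to the classes of $e_2$ and $e_1$ respectively. This map is onto, also on fixed points. By Lemmas \ref{lemma presentation} and \ref{lemma pullback}, $U=B\times_{M_N}M$ is as required. Its rank is $(p+1)+2(p-1)=3p-1$.

An arbitrary $R$ is a $\Z_p$-algebra, and we take $U'=R\otimes_{\Z_p}U$. Since $U\res{N}$ is a permutation module, its invariants and coinvariants commute with this change of rings, so $U'$ is $N$-admissible. The reduction of $(U'/U'^N)_N$ modulo $\m$ is a Jordan block of size $2$. By \eqref{eq X of perm}, $U'$ is not a permutation module.
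\end{example}

\begin{example}\label{ex C4}
Let $p=2$ with $2\in\m^2$, let $G=\langle x\rangle$ be cyclic and let $n=x^2$. Write $2=ab$ with $a,b\in\m$. The endomorphism $\theta=\begin{psmallmatrix}1&a\\-b&-1\end{psmallmatrix}$ of $P=R^2$ satisfies $\theta^2=-1$ and $\theta\equiv1$ modulo $\m$. Regarding $x$ as an indeterminate, put
$$U=P[x]\big/(x^2-1)(x-\theta)P[x].$$
This is an $RG$-lattice, because $x^4-1=(x^2-1)(x-\theta)(x+\theta)$. We check the required properties.
\begin{itemize}
\item We have $U=P\oplus x^2P\oplus(x-\theta)P$. The element $n$ interchanges the first two summands and fixes the third pointwise, so $U\res{N}$ is a permutation module.
\item $U_N=P[x]/(x^2-1)P[x]$ is free over $R[G/N]$.
\item $U^N=(1+x^2)P\oplus(x-\theta)P$. Since $x(x-\theta)=(1+x^2)-(x-\theta)\theta$, this equals $(x-\theta)P\oplus x(x-\theta)P$, which is free over $R[G/N]$.
\item $U/\m U$ consists of two Jordan blocks of size $3$, so $U$ is not a permutation module.
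\end{itemize}
\end{example}

\begin{remark}\label{rem Est}
For $R=\Z_2[i]$ we can take $P=R$ and $\theta=i$, which gives $U=R[x]/((x^2-1)(x-i))$. Here $U\res{N}\iso RN\oplus R$ and $U^N\iso R[G/N]$, but the character of $U$ takes the value $i$. This contradicts \cite[Theorem 1.4]{Est1} as stated there. It also contradicts Lemma 2.5 of that preprint, whose proof treats multiplication by a uniformizer as injective on the torsion module $U^N/\widehat NU$.
\end{remark}

\begin{example}\label{ex V4}
Let $p=2$ with $2\in\m^2$, and let $G=N\times\langle c\rangle$.

If $R$ has characteristic $2$, take $U=RG/R\widehat G$. The basis $1,\,n,\,1+c$ is permuted by $N$. The group $G$ acts trivially on $U^N=\langle1+n,1+c\rangle$, and $U_N\iso R[G/N]$. But $U$ is cyclic, hence indecomposable, and has rank $3$. So it is not a permutation module.

If $R$ has characteristic $0$, let $\pi$ generate $\m$. Let $M=Re_1\oplus Re_2$, with $n$ acting as $-1$ and
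$$c\cdot e_1=e_1,\qquad c\cdot e_2=\pi e_1-e_2.$$
As $\pi\notin2R$, the element $c$ acts non-trivially on $M_N=M/2M$, but it acts trivially on $M/\m M$. So $M_N$ is not a permutation module over $R/2R$. Lemmas \ref{lemma presentation} and \ref{lemma pullback} now provide $U$.
\end{example}

\section{Examples for groups of order $8$}\label{section eight}

In this section $p=2$, $R$ is unramified and $|G|=8$. Again each example is an $N$-admissible lattice that is not a permutation module.

\begin{example}\label{ex direct}
Let $G=N\times Q$ with $N=\langle n\rangle$ of order $2$ and $|Q|=4$. Let $M=RQ/R\widehat Q$, with $n$ acting as $-1$. Then $X=M_N=kQ/k\widehat Q$ is indecomposable of dimension $3$, so it is not a permutation module. We find an exact sequence $0\to A\to B\to X\to 0$ with $A$ and $B$ permutation modules of rank $6$. Lemma \ref{lemma pullback} then gives a lattice $U$ of rank $9$.
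\begin{itemize}
\item Suppose that $Q=\langle c\rangle$. Then $X=k[y]/(y^3)$ with $y=c-1$, and we have $X^{\langle c^2\rangle}=yX$ and $X^Q=y^2X$. Let $B=RQ\oplus R[Q/\langle c^2\rangle]$, and map its two generators to $1$ and $y$. This map is onto on the fixed points of every subgroup, so Lemma \ref{lemma presentation} applies.

\item Suppose that $Q=\{1,h_1,h_2,h_3\}$ is elementary abelian. Let $T$ be the trivial lattice of rank $2$ generated by $w_1,w_2,w_3$ subject to $\sum w_i=0$. Put $A=\bigoplus_iR[Q/\langle h_i\rangle]$ and $B=RQ\oplus T$, and map the $i$th generator of $A$ to $(1+h_i,w_i)$. Eliminating the $w_i$, we see that the cokernel is $RQ/I$, where $I$ is generated by
$$\sum_i(1+h_i)=2+\widehat Q\qquad\text{and}\qquad(1-h_j)(1+h_i)=2(1+h_i)-\widehat Q\quad(j\neq i).$$
The sum of these four elements is $6$, so $I=(2,\widehat Q)$ and the cokernel is $X$. The map $A\to B$ is injective because the ranks are equal and the cokernel is torsion.
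\end{itemize}
\end{example}

\begin{example}\label{ex split}
Let $G=N\rtimes\langle c\rangle$ with $|N|=4$. Let $M$ be the quotient of $R[G/\langle c\rangle]$ by its $G$-fixed points, tensored with the sign character of $G/N$. Then $M\res{N}\iso RN/R\widehat N$, and $M_N=R/4R$ with $c$ acting as $-1$. This is not a permutation module over $R/4R$, so Lemmas \ref{lemma presentation} and \ref{lemma pullback} provide $U$.
\end{example}

\begin{example}\label{ex C4C2}
Let $G=\langle n\rangle\times\langle c\rangle\iso C_2\times C_4$ and $N=\langle n,c^2\rangle$. Let $U$ be the $\langle n\rangle$-admissible lattice of Example \ref{ex direct}. Theorem \ref{thm order four}, applied to the subgroup $\langle n\rangle$ of the group $N$, shows that $U\res{N}$ is a permutation module. So are $U^N=(U^{\langle n\rangle})^N$ and $U_N=(U_{\langle n\rangle})_N$.
\end{example}

\begin{example}\label{ex Q8}
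Let $G=Q_8$ and $|N|=4$. Take an exact sequence $0\to U\to F_1\to F_0\to R\to0$ with $F_0$ and $F_1$ free, so that $\widehat H^i(H,U)\iso\widehat H^{i-2}(H,R)$ for all $H\leqslant G$. Then $H^1(H,U)=0$. Also $\widehat H^{-1}(H,U)\iso H_2(H,R)=0$, because cyclic and quaternion groups have trivial Schur multiplier. Thus every $U_H$ is torsion-free.

Theorem \ref{thm TW} now shows that $U\res{N}$ is a permutation module. It shows the same for $U^N$, since $H^1(G/N,U^N)$ embeds in $H^1(G,U)$, and for $U_N$, since $U_N$ and $U_G$ are torsion-free.

The rank of $U$ is odd. If $U$ were a permutation module, it would have a trivial summand, and $R/8R$ would be a summand of $\widehat H^0(G,U)$. But $\widehat H^0(G,U)\iso H_1(G,R)\iso(R/2R)^2$.
\end{example}

The last three examples cover every non-cyclic $G$ of order $8$ and every $N$ of order $4$. Indeed, Example \ref{ex split} applies whenever there is an involution outside $N$, and otherwise the pair $(G,N)$ is that of Example \ref{ex C4C2} or \ref{ex Q8}.

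\section{The classification and the smallest examples}

We use the classical fact that a $p$-group with a unique subgroup of order $p$ is cyclic or generalized quaternion \cite[Theorem IV.4.3]{Brown}.

\begin{lemma}\label{lemma groups}
Suppose that $G$ is not cyclic, $N\neq G$ and $|N|>2$. Then there is a non-cyclic subgroup $H$ of $G$ containing $N$ with $|H:N|=p$.
\end{lemma}

\begin{proof}
Suppose that all subgroups containing $N$ with index $p$ are cyclic. Then $N$ is cyclic. It contains every element $t$ of order $p$, since otherwise $N\langle t\rangle$ would not be cyclic. So $G$ is generalized quaternion. Now $N$ lies in a cyclic subgroup of order at least $8$, and hence in the cyclic maximal subgroup of $G$. An element $j$ outside this maximal subgroup inverts $N$ and satisfies $j^2\in N$. So $N\langle j\rangle$ is non-abelian and contains $N$ with index $2$, a contradiction.
\end{proof}

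\begin{proof}[Proof of Theorem \ref{thm main}]
In Cases 1, 2 and 3, the subgroup $N$ detects permutation modules by Proposition \ref{prop cyclic odd}, Theorem \ref{thm TW} and Theorem \ref{thm order four} respectively. Suppose that none of the three cases holds. By Lemma \ref{lemma sections}, it is enough to find $K\trianglelefteq H\leqslant G$ with $K\leqslant N\leqslant H$ such that one of our examples applies to the pair $(H/K,N/K)$.
\begin{itemize}
\item Let $p$ be odd, so that $G$ is not cyclic. Take $H$ as in Lemma \ref{lemma groups}. Then $N$ properly contains the Frattini subgroup $\Phi(H)$, so there is $K$ with $\Phi(H)\leqslant K<N$ and $|N:K|=p$. We have $H/K\iso C_p\times C_p$, and Example \ref{ex odd} applies.

\item Let $p=2$ and $2\in\m^2$. Take any $H$ containing $N$ with index $2$, and any $K\trianglelefteq H$ of index $2$ in $N$. Then Example \ref{ex C4} or \ref{ex V4} applies.

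\item Let $p=2$, $R$ unramified and $|N|=2$. Some subgroup $Q$ of order $4$ does not contain $N$, and Example \ref{ex direct} applies to $H=N\times Q$ and $K=1$.

\item Let $p=2$, $R$ unramified and $|N|\geqslant4$, so that $G$ is not cyclic. As in the first case, there are $K_1\trianglelefteq H$ with $H/K_1\iso C_2\times C_2$ and $|H:N|=|N:K_1|=2$. Since $K_1\neq1$, we can choose $K\trianglelefteq H$ of index $2$ in $K_1$. Then $H/K$ is non-cyclic of order $8$ and $|N/K|=4$, so one of Examples \ref{ex split}, \ref{ex C4C2} and \ref{ex Q8} applies.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
Suppose that $|N|=p$. By Theorem \ref{thm TW}, Statement 1 says that $N$ detects permutation $\Z_pG$-modules. For odd $p$, Statement 2 says that $G$ is cyclic. For $p=2$ it says that every subgroup of order $4$ contains $N$, which includes the case of cyclic $G$. So the two statements are equivalent by Theorem \ref{thm main}, the case $N=G$ being trivial.

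Suppose that $|N|>p$. Choose $Z<H\leqslant N$ with $|Z|=p$ and $|H|=p^2$, and let $T=\Z_pH\cdot e$, where $e$ is the idempotent $1-\widehat Z/p+\widehat H/p^2$ of $\Q_pH$. The lattice $T$ is cyclic, hence indecomposable, and its rank $p^2-p+1$ is not a power of $p$. So $T$ is not a permutation module, and neither is $U=\Ind_H^GT$. But $T^H$ and $T_H$ are cyclic $\Z_p$-modules of rank $1$, so $U^N\iso U_N\iso\Z_p[G/N]$. Thus Statement 1 fails.
\end{proof}

Finally, we show that Examples \ref{ex odd} and \ref{ex direct} are as small as possible.

\begin{theorem}\label{thm rank}
Let $|N|=p$ and let $U$ be a $\Z_pG$-lattice such that $U^N$ and $U_N$ are permutation modules but $U$ is not. Then $\rank U\geqslant3p-1$ if $p$ is odd, and $\rank U\geqslant9$ if $p=2$. The first bound is attained for $C_p\times C_p$, and the second for both $C_2\times C_4$ and $C_2\times C_2\times C_2$.
\end{theorem}

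\begin{proof}
The bounds are attained by Examples \ref{ex odd} and \ref{ex direct}. To prove them, write $U\res{N}\iso\Z_p^{\,a}\oplus(\Z_pN)^b$ and $Q=G/N$, and consider the factorization of $U$. The cokernel $X$ of $\varphi$ has dimension $b$, and the cokernel $Y$ of $\psi$ has dimension $a$. By Lemmas \ref{lemma MZ} and \ref{lemma split}, $X$ is not a permutation module and the factorization is not split. Interchanging $\varphi$ and $\psi$ in Lemma \ref{lemma split} shows that $Y$ is not a permutation module either.

Let $p=2$. Every $\F_2Q$-module of dimension at most $2$ is a permutation module, because the Sylow $2$-subgroups of $\mathrm{GL}_2(\F_2)$ have order $2$. So $a,b\geqslant3$ and $\rank U=a+2b\geqslant9$.

Let $p$ be odd. The group $Q$ acts non-trivially on $X$, so $b\geqslant2$ and $Q$ acts non-trivially on $B=U_N$. Suppose that $\rank B\leqslant p$. Then $B=\Z_p[Q/L]$ with $|Q:L|=p$, and $B/pB$ has a simple socle, which is the image of $B^Q$. Since $H^1(Q,U^N)=0$, the map $B^Q\to X^Q$ is onto, and $X^Q\neq0$. So the surjection $B/pB\to X$ is injective and $X$ is a permutation module, a contradiction. Hence $a+b=\rank B\geqslant p+1$, and
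$$\rank U=(a+b)+(p-1)b\geqslant(p+1)+2(p-1)=3p-1.\qedhere$$
\end{proof}

\end{document}
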